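# Asymmetric subset TSP on minor-free graphs with a square-root exponent

Claude

*Autonomous unpublished manuscript*

## Abstract

In the subset version of the Asymmetric Traveling Salesman Problem (ATSP), we are given a weighted digraph with $k$ terminals and must find a cheapest closed walk through all of them. Marx, Pilipczuk and Pilipczuk solved this problem on planar digraphs in time $2^{O(\sqrt k\log k)}n^{O(1)}$.

We obtain the same running time on every class of digraphs whose underlying graphs exclude a fixed minor. This covers graphs of bounded genus, nearly-embeddable graphs, and their clique-sums. The algorithm is exact and deterministic, and it allows arbitrary nonnegative costs. To our knowledge, no exponent $k^{1-\varepsilon}$ was known even for planar digraphs with one apex.

The main obstacle is that an optimal directed tour can cross itself a number of times that is not bounded in terms of $k$. We show that in every digraph an optimal tour nevertheless splits into $O(k)$ disjoint connected sets, taken from a computable list of size $k^{O(1)}$. When a minor is excluded, we then list balanced separators for these unknown sets.

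## 1 Introduction

An instance of *Subset ATSP*, also called Directed Subset TSP, consists of an $n$-vertex digraph $\vec G$, nonnegative rational arc costs, and a set $T$ of $k$ terminals. We look for a closed walk of minimum cost that visits every terminal. ATSP is the case $T=V(\vec G)$.

Topological restrictions were first used for approximating ATSP. Oveis Gharan and Saberi [21] and Erickson and Sidiropoulos [9] gave constant factors on graphs of bounded genus. Marx, Salmasi and Sidiropoulos [20] extended this to nearly-embeddable graphs, the building blocks of minor-free graphs. A main step in their work is an exact algorithm for Subset ATSP when the terminals form a vortex. Constant factors are now known for all digraphs, starting with Svensson, Tarnawski and Végh [23]; see [12] for a recent bound. It remains to understand what an excluded minor offers that general digraphs do not.

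We study this question for exact algorithms. On general digraphs, dynamic programming solves Subset ATSP in time $2^kn^{O(1)}$ [3, 11]. Recent randomized algorithms lower the exponent to $o(k)$, but it remains $k^{1-o(1)}$; see [25]. Klein and Marx [14] obtained time $2^{O(\sqrt k\log k)}n^{O(1)}$ for undirected planar graphs with polynomially bounded costs. Marx, Pilipczuk and Pilipczuk [19] proved the same bound for weighted planar digraphs. Their algorithm enumerates closed curves in the plane, so it is tied to an embedding.

### 1.1 Our contribution

**Theorem 1.1.** *For every fixed $h$, there is a deterministic algorithm that solves Subset ATSP exactly in time $2^{O(\sqrt k\log k)}n^{O(1)}$ on digraphs whose underlying graph is $K_h$-minor-free.*

The hidden constants depend on $h$, and $n^{O(1)}$ includes a polynomial in the bit length of the costs. Simple reductions give the following.

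**Corollary 1.2.** *On $K_h$-minor-free digraphs, the same running time suffices to find a cheapest $s$–$t$ walk through $k$ terminals, and to solve Directed Rural Postman with $k$ required arcs.*

These results concern exact computation. They do not improve the approximation ratio of ATSP.

Directions cause a specific difficulty. An undirected instance has a distance-preserving minor with $O(k^4)$ vertices [15], so guessing a vertex costs only $O(\log k)$ bits. That argument fails in digraphs, because two shortest paths can meet arbitrarily often, in opposite orders. Guessing $\sqrt k$ arbitrary vertices would take time $n^{\Theta(\sqrt k)}$. Much of our proof serves to leave only $k^{O(1)}$ options for each guess.

### 1.2 Overview of the algorithm

**Step 1: Decomposing an optimal tour.** After perturbing the costs, an exchange argument shows that an optimal tour consists of $O(k)$ paths and $O(k)$ *chains*. A chain is formed by two shortest paths that meet repeatedly. Every part of the tour satisfies a similar bound, in terms of its own terminals and attachment points.

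**Step 2: Listing the pieces.** We compute $k^{O(1)}$ special vertices that include the ends of all these paths and chains. We also arrange that the special vertices cut the shortest paths between terminals into *atoms*, no three of which pairwise intersect. Steps 1 and 2 work in every digraph.

**Step 3: Finding a separator.** Following Marx and Pilipczuk [18], we consider the Voronoi diagram of the unknown pieces. As in the Lipton–Tarjan argument [17], we cut its adjacency graph at two thin breadth-first levels and along a few tree paths between them.

**Step 4: Guessing the separator.** A cut between two levels can be recovered from the pieces on those levels alone. For the tree paths, it suffices to know a vertex up to the set of atoms met by a ball around it. By Step 2 and the excluded minor, there are only $k^{O(1)}$ such sets.

**Step 5: Recursion.** We guess how the tour behaves on the separator and solve both sides recursively.

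### 1.3 Organization

Section 2 fixes notation. Section 3 presents the algorithm, assuming a decomposition lemma and a separator lemma. The first is proved in Sections 4 and 5, and the second in Sections 6 and 7.

## 2 Notation

**Graphs.** We write $G$ for the simple undirected graph underlying $\vec G$. Connectivity, components, cycles and edge cuts ignore directions. In a digraph, two opposite arcs form a cycle. Paths and walks in a digraph are directed. A *root path* of a rooted tree joins some vertex to the root.

**Tours.** A *tour* is a closed walk that visits all terminals. We may assume that $k\ge2$, and that $\vec G$ is strongly connected and has no loops or parallel arcs.

Scale the costs to integers and list the arcs as $e_1,\dots,e_r$. Replace $c(e_i)$ by
$$(k+2)^r\,c(e_i)+(k+2)^{i-1}.$$
The costs are now positive, and distinct vectors in $\{0,\dots,k+1\}^{E(\vec G)}$ have distinct costs. In particular, there is a unique shortest path $\pi(u,v)$ from $u$ to $v$. For distinct $s,t\in T$ we call $\pi(s,t)$ a *terminal path*.

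Fix an optimal tour $W$. Start it at a terminal and split it at the first visit of each terminal. The resulting $k$ *segments* are terminal paths. Hence $W$ uses each arc, and enters each vertex, at most $k$ times. Some optimal tour for the original costs is also a concatenation of $k$ paths, so $W$ is optimal for those costs as well.

**Meetings.** A *meeting* of two terminal paths $P,Q$ is a component of the graph $P\cap Q$. It is a common subpath, possibly a single vertex.

**Lemma 2.1.** *The meetings of $P$ and $Q$ occur in opposite orders on $P$ and on $Q$.*

*Proof.* If $u$ precedes $v$ on both paths, then both contain $\pi(u,v)$. So $u$ and $v$ lie in the same meeting. ∎

## 3 An exact algorithm for minor-free digraphs

**Definition 3.1 (Layout).** A *layout* writes $W$ as a concatenation of shortest paths, called *links*. A link may be a single vertex, and may be used several times. The layout also partitions $V(W)$ into connected sets, called *sites*, and groups the distinct links into *units* of two kinds:

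- A *chain* consists of one or two links whose vertices together form a site.
- A *strand* is one link whose interior is empty or is a site. Distinct strands have disjoint interiors.

The ends of links are called *nodes*. Every terminal must be a node, and every site must contain at most four nodes.

For a set $U$ of units, the *nodes of $U$* are the ends of its links. Let $\partial U$ be the set of nodes of $U$ that are terminals or are also nodes of a unit outside $U$.

An *atom system* is a pair $(\mathcal A,\mathcal C)$ of families of nonempty connected vertex sets, called *atoms* and *candidates*. No three distinct atoms may pairwise intersect, and every candidate must be a union of atoms.

The following lemma holds in every digraph. Its proof is completed in Section 5.

**Lemma 3.2.** *Let $\gamma=500$. In polynomial time one can compute a vertex set $S\supseteq T$ and an atom system $(\mathcal A,\mathcal C)$, all of size $k^{O(1)}$, such that $W$ has a layout with the following properties.*

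1. *All nodes lie in $S$, and all sites belong to $\mathcal C$.*
2. *Every set $U$ of units satisfies $|U|\le\gamma|\partial U|$.*

A coloring $\lambda:V(G)\to\{1,2\}$ is *$Y$-balanced* if each color class contains at most $2|Y|/3$ vertices of $Y$. The next lemma is proved in Section 7.

**Lemma 3.3.** *Let $G$ be $K_h$-minor-free, and let $(\mathcal A,\mathcal C)$ be an atom system with $|\mathcal A|,|\mathcal C|\le d$, where $d\ge2$. Given $m\ge1$ and $Y\subseteq V(G)$ with $|Y|\ge2$, one can list $d^{O(\sqrt m)}$ $Y$-balanced colorings in time $d^{O(\sqrt m)}n^{O(1)}$, with the following guarantee.*

*For every family $\mathcal S$ of at most $m$ disjoint candidates, there are a listed coloring and a subfamily $\mathcal B\subseteq\mathcal S$ of size $O(\sqrt m)$ such that every component of $G[\bigcup(\mathcal S\setminus\mathcal B)]$ is monochromatic.*

### 3.1 The recursion

A *partial solution* is a directed multigraph $y$ on $S$, where an arc $(u,v)$ costs $c(\pi(u,v))$. The *imbalance* of a vertex is its out-degree minus its in-degree. A set $U$ of units defines a partial solution $y(U)$, with one arc for each use by $W$ of a link of $U$.

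A *task* is a tuple $(X,B,b,\Pi)$. Here $X$ and $B$ are disjoint subsets of $S$, $b$ is a function $B\to\{-k,\dots,k\}$, and $\Pi$ is a partition of $B$. A partial solution $y$ *realizes* the task if the following hold.

- **(T1)** Its imbalance is $b$ on $B$ and zero elsewhere.
- **(T2)** Each class of $\Pi$ lies in one component of $y$.
- **(T3)** Each vertex of $X$ is connected in $y$ to a vertex of $B$.

A set $U$ of units *witnesses* the task if $y(U)$ realizes it and $\partial U\subseteq X\cup B$.

Let $c_1$ be a sufficiently large constant depending on $h$, and put $\ell_0=(20c_1)^2$. Consider a task of size $\ell=|X|+|B|$.

If $\ell\le\ell_0$, try all partial solutions with at most $2\gamma\ell_0$ distinct arcs, each of multiplicity at most $k$.

Otherwise, put $Y=B$ if the recursion depth is odd and $|B|\ge2$, and put $Y=X\cup B$ in all other cases. Then try every combination of the following choices.

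1. Choose a coloring $\lambda$ from the list of Lemma 3.3 for $Y$ and $m=3\gamma\ell$.
2. Choose $Z\subseteq S$ with $|Z|\le c_1\sqrt\ell$. For $i=1,2$, put
$$X_i=(X\cap\lambda^{-1}(i))\setminus Z,\qquad B_i=(B\cap\lambda^{-1}(i))\cup Z.$$
3. Choose $b_i$ and $\Pi_i$ for $i=1,2$, and solve the tasks $(X_i,B_i,b_i,\Pi_i)$ recursively. If both calls succeed, with results $y_1$ and $y_2$, form $y_1+y_2$.

In either case, return the cheapest partial solution found that realizes the task. If there is none, report failure.

### 3.2 Analysis

**Lemma 3.4.** *If $U$ witnesses a task, the procedure returns a realization that costs at most as much as $y(U)$.*

*Proof.* We use induction on the recursion tree, which is finite by Lemma 3.5 below. Lemma 3.2 gives $|U|\le\gamma\ell$, which settles the base case.

Otherwise, let $\mathcal S$ be the family of sites met by links of $U$. It has at most $3\gamma\ell$ members. Take $\lambda$ and $\mathcal B$ from Lemma 3.3. Let $Z$ consist of the nodes of $U$ that lie in a site of $\mathcal B$, or that are ends of a strand whose interior belongs to $\mathcal B$. Then $|Z|\le6|\mathcal B|\le c_1\sqrt\ell$.

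In each unit of $U$, the nodes outside $Z$ have a common color. Indeed, a chain is either monochromatic or has all its nodes in $Z$. A strand with both ends outside $Z$ lies in $\bigcup(\mathcal S\setminus\mathcal B)$, so it is monochromatic. We can therefore split $U$ into $U_1$ and $U_2$ so that
$$\text{every node of } U_i \text{ outside } Z \text{ has color } i. \tag{1}$$

By (1), we have $\partial U_i\subseteq X_i\cup B_i$, and the imbalance of $y(U_i)$ vanishes outside $B_i$. Let $b_i$ be this imbalance; its values lie in $\{-k,\dots,k\}$. Let $\Pi_i$ be the partition of $B_i$ given by the components of $y(U_i)$.

For $t\in X_i$, follow an undirected path in $y(U)$ from $t$ toward $B$, and stop at its first vertex in $B\cup Z$. By (1), this path lies in $y(U_i)$ and ends in $B_i$. Thus $U_i$ witnesses $(X_i,B_i,b_i,\Pi_i)$. By induction, the recursive call returns a realization $y_i$ that costs at most as much as $y(U_i)$.

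It remains to check that $y_1+y_2$ realizes the original task. Condition (T1) is immediate.

Two vertices of $B\cup Z$ that are connected in $y(U)$ are also connected in $y_1+y_2$. To see this, split a connecting path at its vertices in $Z$. Each portion lies in one $y(U_i)$ and joins two vertices in a common class of $\Pi_i$. This proves (T2).

Every node of $U$ is connected in $y(U)$ to $\partial U$, because the links of $W$ form a closed walk through the terminals. Since $\partial U\subseteq X\cup B$, every vertex of $Z$ is connected to $B$ in $y(U)$, and hence in $y_1+y_2$. Every vertex of $X\setminus Z$ is connected to $B\cup Z$ in $y_1$ or $y_2$. This proves (T3). ∎

**Lemma 3.5.** *Started at depth zero with $\ell=k$ and $|B|=1$, the procedure takes time $2^{O(\sqrt k\log k)}n^{O(1)}$.*

*Proof.* Along one branch of the recursion, let $\ell_j$ and $\beta_j$ be the values of $\ell$ and $|B|$ at depth $j$. A call that recurses has $c_1\sqrt{\ell_j}\le\ell_j/20$. Since all listed colorings are balanced, for even $j$ we have
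$$\ell_{j+2}\le\left(\tfrac23+\tfrac1{20}\right)\tfrac{21}{20}\,\ell_j\le0.8\,\ell_j,\qquad \beta_{j+2}\le\tfrac23\beta_j+O(\sqrt{\ell_j}).$$
Hence the depth is $O(\log k)$, and $\sum_j(\sqrt{\ell_j}+\beta_j)=O(\sqrt k)$.

The call at depth $j$ makes $k^{O(\sqrt{\ell_j}+\beta_j)}$ recursive calls. The product of these numbers along any branch is $k^{O(\sqrt k)}$, which bounds the size of the recursion tree. Each call spends $k^{O(\sqrt k)}n^{O(1)}$ time outside its recursive calls. ∎

*Proof of Theorem 1.1.* Pick $t\in T$ and solve the task $(T\setminus\{t\},\{t\},0,\{\{t\}\})$. The set of all units witnesses it. By Lemma 3.4 we obtain an Eulerian multigraph of cost at most $c(W)$ with all terminals in one component. An Euler tour of that component gives an optimal tour. Lemma 3.5 bounds the running time. ∎

*Proof of Corollary 1.2.* For the $s$–$t$ problem, add a terminal $z$ and arcs $(t,z)$, $(z,s)$, each costing more than $(k+1)\sum_e c(e)$. The new graph is $K_{h+1}$-minor-free. An optimal tour visits $z$ once exactly when the required walk exists, and deleting $z$ then gives an optimal walk.

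For Rural Postman, subdivide each required arc by a terminal. This preserves $K_h$-minor-freeness for $h\ge4$, which we may assume. ∎

## 4 The structure of an optimal tour

Let $x(e)$ be the number of times $W$ uses the arc $e$, and let $\vec H$ be the support of $x$. An arc of $\vec H$ is *light* if $x(e)=1$ and *heavy* otherwise.

**Lemma 4.1.** *For every cycle $C$ of $\vec H$, deleting the light arcs of $C$ from $\vec H$ separates two terminals.*

*Proof.* Suppose not. Traverse $C$, and let $\chi$ be $+1$ on its forward arcs, $-1$ on its backward arcs, and zero elsewhere. Both $x+\chi$ and $x-\chi$ are nonnegative integer circulations with all terminals in one component of the support. Their entries are at most $k+1$, so their costs differ from $c(x)$. One of them is cheaper than $x$ and contains a tour, a contradiction. ∎

### 4.1 Threads, blocks and chains

A vertex of $\vec H$ is *passive* if it is not a terminal and has exactly one entering and one leaving arc in $\vec H$. Otherwise it is *active*. A *thread* is a nontrivial walk in $\vec H$ with active ends and passive interior.

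The threads partition the arcs of $\vec H$. Each thread lies within a segment, so it is a shortest path. All its arcs have the same multiplicity, so we may call it light or heavy.

A *block* is a component of the graph formed by the active vertices and the heavy threads. Its *degree* is the number of light threads incident with it.

**Lemma 4.2.**

1. *Every block is a tree, and no light thread has both ends in one block.*
2. *If two light threads join the same two blocks, they form an edge cut of $\vec H$ and have opposite directions. No third thread joins these blocks.*
3. *A block without terminals has degree at least four.*

*Proof.* A violation of (1) gives a cycle with at most one light thread, contrary to Lemma 4.1.

Two threads as in (2) are the only light threads on some cycle. Deleting one keeps the active vertices connected. By Lemma 4.1, deleting both does not. So they form a cut, and flow conservation makes their directions opposite.

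For (3), a non-terminal active vertex with only light threads has at least two entering and two leaving threads. If the block contains a heavy thread, deleting that thread splits the block in two. Conservation forces two light threads into the part containing its tail, and two out of the other part. ∎

A block is *plain* if it contains no terminal, has degree four, and is joined to exactly two other blocks. By Lemma 4.2, each of its two connections is a cut with one light thread in each direction. Hence a maximal connected collection of plain blocks is a sequence $M_1,\dots,M_r$ in which consecutive blocks are joined. We call this sequence, together with the threads between its blocks, a *chain*. The blocks $M_2,\dots,M_{r-1}$ are *inner*.

The tour crosses each of the $r+1$ cuts along a chain exactly once in each direction. So it passes through the chain once from $M_1$ to $M_r$ and once from $M_r$ to $M_1$, and has no other visits to it. The two subwalks inside the chain are its *passages*. They contain no terminal, so each is a subpath of a segment.

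Both passages use every heavy thread of every $M_i$. Thus $M_i$ is a common subpath of the two passages. Segments are simple, so the passages lie on two different segments, and $M_i$ is a meeting of these segments. No other segment visits $M_i$.

We now define the layout. A *key* is an active vertex in a block that is not plain.

- The strands are the threads with at least one end at a key.
- Each chain is a unit, whose links are its passages.
- The sites are the single keys, the nonempty interiors of strands, and the vertex sets of chains.

The nodes are the keys and the ends of passages. All terminals are keys, and all requirements of Definition 3.1 hold. Inner blocks contain no nodes. A vertex that lies on two different units is a node of both.

### 4.2 Counting the units

We use a theorem of Bankevich and Karpov [2]: *a connected simple graph with at least two vertices, $s$ of which have degree different from two, has a spanning tree with at least $(s-2)/4+2$ leaves.*

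**Lemma 4.3.** *Every set $U$ of units satisfies $|U|\le\gamma|\partial U|$.*

*Proof.* Let $\vec H_0$ be a component of the union of the links of $U$. Call its vertices in $\partial U$ *marked*, and let $\rho$ be their number. Every terminal of $\vec H_0$ is marked. So is every vertex of $\vec H_0$ incident with an arc of $\vec H$ outside $\vec H_0$. In particular, $\rho\ge1$.

Form the blocks of $\vec H_0$ using its own heavy threads. Call such a block marked if it contains a marked vertex. An unmarked block is a block of $\vec H$ without terminals, and all its incident threads lie in $\vec H_0$.

Let $D$ be the multigraph whose vertices are these blocks and whose edges are the light threads of $\vec H_0$. It is connected and has no loops. Its unmarked vertices have degree at least four.

Suppose that $D$ has $\nu\ge2$ vertices and $\mu$ edges. Let $F$ be any spanning tree of $D$, and let $L$ be its set of unmarked leaves. The tree $F-L$ has $\nu-1-|L|$ edges and contains all marked blocks.

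The edges of $D$ outside $F-L$ form a forest. Otherwise they would give a cycle of $\vec H$ whose light arcs can be deleted without separating the marked vertices. This deletion would not separate any terminals, contrary to Lemma 4.1. Hence $\mu+|L|\le2\nu-2$. Only marked blocks can have degree less than four, so
$$\sum_{v\in V(D)}\max\{\deg_D(v)-4,\,0\}+2|L|\le4\rho. \tag{2}$$

Thus every spanning tree of $D$ has at most $3\rho$ leaves. By the Bankevich–Karpov theorem, at most $12\rho$ vertices of $D$ have a number of neighbors different from two.

Call a vertex of $D$ *exceptional* unless it is unmarked, has degree four, and has exactly two neighbors. By (2), there are at most $\rho+4\rho+12\rho=17\rho$ exceptional vertices, and their degrees sum to at most $72\rho$. This also holds when $\nu=1$.

By Lemma 4.2(2), every other vertex of $D$ is a plain block of $\vec H$. So all keys of $\vec H_0$ lie in exceptional blocks, and $\vec H_0$ has at most $72\rho$ light strands.

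View each exceptional block as a tree on its active vertices. A vertex of degree at most two in this tree is marked or is an end of a light thread, since otherwise conservation would make it passive. There are at most $73\rho$ such vertices in all. A tree has no more vertices of degree at least three than leaves. Hence $\vec H_0$ has at most $146\rho$ heavy strands.

Summing over the components, $U$ has at most $218|\partial U|$ strands. Each chain of $U$ either has a node in $\partial U$ or is incident with a strand of $U$. A strand is incident with at most one chain. So $U$ has at most $219|\partial U|$ chains. ∎

Taking $U$ to be the set of all units shows that there are at most $4\gamma k$ nodes.

## 5 Special vertices and atoms

### 5.1 Locating the nodes

Let $S_0$ consist of $T$ and, for every ordered pair $(P,Q)$ of intersecting terminal paths, both ends of their first meeting along $P$.

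Put $N=4\gamma k+1$. For every ordered pair $(P,Q)$ of terminal paths and every $s\in S_0\cap V(P)$, walk along $P$ from $s$ in each direction. Record both ends of the first $N$ meetings with $Q$ encountered, including a meeting that contains $s$. Let $S_1$ consist of $S_0$ and all recorded vertices. Then $|S_1|=k^{O(1)}$.

**Lemma 5.1.** *Every node belongs to $S_1$.*

*Proof.* Let $v$ be a node that is not a terminal. It is active, so it has two entering or two leaving arcs in $\vec H$. These arcs lie on different segments $P$ and $Q$, and $v$ is an end of a meeting $M$ of $P$ and $Q$.

Every meeting of two segments has active ends and only heavy arcs, so it lies in a block. It either contains a key or is a whole plain block. Hence every meeting of $P$ and $Q$ is an inner block or contains a node. In particular, fewer than $N$ of these meetings are not inner, and $M$ is one of them.

If no inner meeting of $P$ and $Q$ precedes $M$ on $P$, then $M$ is recorded from the first vertex of $P$. If none follows $M$, then $M$ is recorded from the last vertex. Otherwise, let $M^-$ and $M^+$ be the nearest inner meetings before and after $M$ on $P$.

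Each of $M^-$ and $M^+$ separates $\vec H$ into two sides. The paths $P$ and $Q$ cross it in opposite directions, and no other segment visits it. Let $\Omega$ be the part of $\vec H$ strictly between $M^-$ and $M^+$. The paths $P$ and $Q$ meet $\Omega$ exactly in their portions between these two blocks. Any other segment that meets $\Omega$ stays inside $\Omega$.

Suppose that no other segment meets $\Omega$. Then $\Omega$ contains no terminal, since every terminal is an end of a segment. By Lemma 2.1, each meeting in $\Omega$ is joined by two light threads to the previous meeting and by two to the next. All these meetings are therefore plain blocks of a single chain that contains $M^-$ and $M^+$. This makes $M$ inner, a contradiction.

So some other segment lies in $\Omega$. Since $\vec H$ is connected, some such segment $R$ intersects $P$ or $Q$. All their meetings lie in $\Omega$. Hence $\Omega$ contains a vertex $s\in S_0$ on $P$ or on $Q$. There are fewer than $N$ meetings of $P$ and $Q$ in $\Omega$, so $M$ is recorded from $s$. ∎

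### 5.2 Removing triangles

Three directed shortest paths cannot be pairwise in opposite order. A related observation underlies Bodwin's bound for directed distance preservers [4]. We combine it with the following case of a theorem of Kaiser [13].

*Consider a finite family of sets, each a union of one closed interval from each of three disjoint lines. If every two of the sets intersect, then some six points meet all of them.*

Let $P,Q,R$ be distinct terminal paths. A *triangle* consists of a meeting of $P$ and $Q$, a meeting of $Q$ and $R$, and a meeting of $R$ and $P$. Its *side* on $P$ is the smallest subpath of $P$ containing the two meetings that involve $P$. The other two sides are defined likewise.

**Lemma 5.2.** *Any two triangles of $P,Q,R$ have intersecting sides on at least one of the three paths.*

*Proof.* Suppose not, and say that the side of the first triangle comes earlier on $P$. By Lemma 2.1, its side comes later on $Q$. It therefore comes earlier on $R$, and so later on $P$. This is a contradiction. ∎

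Regard $P,Q,R$ as three disjoint lines. By Kaiser's theorem, there is a set of at most six vertices such that every triangle has a side containing one of them. We find such a set by exhaustive search in polynomial time. For each of its vertices $z$, record $z$ and both ends of every meeting of two of $P,Q,R$ that contains $z$.

Let $S$ consist of $S_1$ and the vertices recorded for all triples of terminal paths. The *atoms* are the singletons of $S$ and the vertex sets of the components of $P-S$, over all terminal paths $P$. Equal sets count as one atom. There are $k^{O(1)}$ atoms.

**Lemma 5.3.** *No three distinct atoms pairwise intersect.*

*Proof.* A singleton of $S$ meets no other atom. So suppose that $p,q,r$ are distinct, pairwise intersecting components of $P-S$, $Q-S$ and $R-S$. Then $P,Q,R$ are distinct.

Choose $u\in p\cap q$, $v\in q\cap r$ and $w\in r\cap p$. The meetings containing these vertices form a triangle. By symmetry, assume that its side on $P$ contains one of the six chosen vertices, say $z$.

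The subpath of $P$ between $u$ and $w$ lies in $p$, so it avoids $S$. Hence $z$ lies in one of the two meetings on this side, say the meeting $M$ of $P$ and $Q$. Both ends of $M$ then belong to $S$. So $p$ and $q$ both equal the component of $M-S$ that contains $u$, a contradiction. ∎

*Proof of Lemma 3.2.* For $u,v,u',v'\in S$, consider the interior of $\pi(u,v)$ and the set $V(\pi(u,v))\cup V(\pi(u',v'))$. Let $\mathcal C$ consist of those sets that are nonempty, connected, and unions of atoms. By Lemma 5.3 this gives an atom system. It has size $k^{O(1)}$ and is computable in polynomial time.

By Lemma 5.1, every link is a subpath of a terminal path with both ends in $S$. Its vertex set and its interior are therefore unions of atoms, so every site is a candidate. Property (2) is Lemma 4.3. ∎

## 6 Separators made of tree paths

For the rest of the paper, all graphs are undirected. Given $Y$, a vertex set is *large* if it contains more than $|Y|/2$ vertices of $Y$.

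This section uses familiar ideas on path separators; see [1] and, for the deletion of apices before taking rooted paths, [16]. We give a proof because we need the result for an arbitrary spanning tree, chosen after the apices.

A graph is *$q$-nearly embeddable* if deleting at most $q$ *apices* leaves a union $\Gamma_0\cup\Gamma_1\cup\dots\cup\Gamma_r$, with $r\le q$, of the following form.

- The graph $\Gamma_0$ is embedded in a surface of Euler genus at most $q$, avoiding the interiors of $r$ disjoint discs.
- The *vortices* $\Gamma_1,\dots,\Gamma_r$ are pairwise disjoint.
- The vertices shared by $\Gamma_i$ and $\Gamma_0$ appear in an order $w_1,\dots,w_t$ on the boundary of the $i$-th disc. The vortex $\Gamma_i$ has a path decomposition $(W_1,\dots,W_t)$ of width at most $q$ with $w_j\in W_j$.

The *torso* of a bag in a tree decomposition is the subgraph induced by the bag, with its intersection with each neighboring bag made into a clique.

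**Theorem 6.1 (Robertson and Seymour [22]; algorithms in [6, 10]).** *For every $h$ there is a $q$ such that every $K_h$-minor-free graph has a tree decomposition whose torsos are $q$-nearly embeddable. The decomposition and the near-embeddings can be computed in polynomial time.*

The next lemma follows the arguments of Eppstein [8] and of Dujmović, Morin and Wood [7].

**Lemma 6.2.** *Let $F$ be a rooted spanning tree of a graph of Euler genus $g$. The graph has a tree decomposition in which each bag is a union of at most $2g+3$ root paths.*

*Proof.* Take a cellular embedding. In each face, add a vertex joined to all its corners, and attach it to $F$ as a leaf. Every face now has at most three vertices. The dual graph has a spanning tree $F^*$ that uses no edge of $F$. By Euler's formula, exactly $g$ edges belong to neither tree.

We index the decomposition by $F^*$. The bag of a face consists of the root paths of its vertices and of the ends of the $g$ remaining edges. Every edge lies in a bag.

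Let $v$ be a vertex that is not in all bags, and let $F_v$ be the subtree below $v$. The bags containing $v$ belong exactly to the faces incident with $F_v$. A walk around $F_v$ visits all these faces cyclically. It crosses the parent edge of $v$ once, and otherwise crosses only edges of $F^*$. So these faces are connected in $F^*$.

Finally, delete the added vertices from the bags. ∎

**Lemma 6.3.** *For every $h$ there is a constant $\kappa$ with the following property. Given a $K_h$-minor-free graph $G$ and a set $Y$, one can compute in polynomial time a set $A$ of at most $\kappa$ vertices such that, if $G-A$ has a large component $G'$, then every rooted spanning tree $F$ of $G'$ has at most $\kappa$ root paths whose deletion from $G'$ leaves no large component.*

*Proof.* In the decomposition of Theorem 6.1, choose a bag $V_0$ such that $G-V_0$ has no large component. Let $A$ be the set of apices of its torso. The neighborhood of each component of $G-V_0$ is a clique of the torso, and so has bounded size.

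Let $G'$ and $F$ be as in the statement. Let $\Gamma$ be the subgraph of the torso induced by $V_0\cap V(G')$. For $v\in V(\Gamma)$, let $p(v)$ be its nearest proper $F$-ancestor in $\Gamma$, if there is one. Then $v\,p(v)$ is an edge of $\Gamma$.

Only $O(1)$ vertices of $\Gamma$ have no such ancestor. Each is either the root of $F$ or a neighbor of the component of $G-V_0$ containing the root.

We build an auxiliary graph $\Gamma^+$.

1. Restrict $\Gamma_0$ to the vertices of $G'$ and the boundary vertices $w_j$ of all vortices.
2. In each disc, draw the path $w_1\dots w_t$ and a new center adjacent to all its vertices.
3. Add a new root, adjacent to the centers and to the non-vortex vertices $v$ for which $p(v)$ is undefined.

The last step adds $O(1)$ edges, so $\Gamma^+$ has bounded Euler genus.

Define a spanning tree of $\Gamma^+$ as follows. The parent of a boundary vertex is its center. The parent of a non-vortex vertex $v$ of $\Gamma$ is $p(v)$, when this is defined. All remaining vertices are children of the new root. Each root path of this tree contains at most one boundary vertex, and its vertices in $\Gamma$ lie on one root path of $F$.

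Apply Lemma 6.2. In every bag, replace each $w_j$ by $W_j$, and then keep only the vertices of $\Gamma$. The result is a tree decomposition of $\Gamma$, because the vertices $w_j$ whose sets $W_j$ contain a given vertex form a path in $\Gamma^+$. Each bag is covered by $O(1)$ root paths of $F$.

Suppose that the deletion of each bag leaves a large component of $G'$. Every such component meets $\Gamma$, by the choice of $V_0$. Its intersection with $\Gamma$ is connected in $\Gamma$, since the components of $G-V_0$ attach to cliques. Any two large sets intersect, so any two of these intersections share a vertex or are adjacent in $\Gamma$.

By the Helly property of subtrees, one bag meets all of them. This is impossible, since that bag avoids its own large component. So some bag leaves no large component, and the root paths covering it are as required. ∎

## 7 Listing the separators

We now prove Lemma 3.3. Call a partition of $V(G)$ *balanced* if it has no large part. The parts of a balanced partition can be grouped into the two classes of a $Y$-balanced coloring. It therefore suffices to list balanced partitions.

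Compute $A$ by Lemma 6.3. Our first partition consists of the components of $G-A$ that are not large, together with singletons for all other vertices.

Fix a family $\mathcal S$ as in the lemma, and put into $\mathcal B$ the at most $\kappa$ members that meet $A$. Every other member lies in one component of $G-A$. The first partition suffices unless $G-A$ has a large component $G'$ containing a member of $\mathcal S$. Assume that it does, and let $\mathcal S'$ be the family of members contained in $G'$. From now on we consider only atoms and candidates contained in $G'$.

### 7.1 Traces of balls

Give the $i$-th edge of $G'$ length $2^i$. Shortest paths in $G'$ are then unique, and the distances from any one vertex are all distinct. For a family of disjoint connected sets, the *cell* of a member consists of the vertices closest to it. Cells are connected.

The *trace* of a ball in $G'$ is the set of atoms that it meets. The following lemma adapts the VC-dimension argument of Chepoi, Estellon and Vaxès [5] to overlapping sets.

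**Lemma 7.1.** *The balls of $G'$ have at most $(d+1)^{h^2}$ distinct traces.*

*Proof.* By the Sauer–Shelah lemma, it suffices to show that the traces shatter no set of $h^2$ atoms. Suppose they do. The intersection graph of these atoms is triangle-free, and the Ramsey number $R(3,h)$ is at most $h^2$. So some $h$ of them, $a_1,\dots,a_h$, are pairwise disjoint.

Consider the cells of $a_1,\dots,a_h$. For $i\ne j$, some ball meets $a_i$ and $a_j$ and none of the others. Let $v$ be its center, and say that $v$ lies in the cell of $a_i$.

Let $u$ be a vertex on the shortest path from $v$ to $a_j$. The ball of radius $\operatorname{dist}(u,a_j)$ around $u$ is contained in the ball around $v$. Hence $u$ lies in the cell of $a_i$ or of $a_j$. The path thus goes from one cell to the other without entering a third.

So every two cells are adjacent, which gives a $K_h$ minor. ∎

For a vertex $u$ and a candidate $p$, the *spoke* of $(u,p)$ is the shortest path from $u$ to $p$. Let $\tau(u,p)$ be the trace of the closed ball of radius $\operatorname{dist}(u,p)$ around $u$.

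From now on, cells are taken with respect to $\mathcal S'$. Let $p\in\mathcal S'$. A vertex $u$ lies in the cell of $p$ exactly when $\tau(u,p)$ contains no atom included in another member of $\mathcal S'$. In that case the whole spoke lies in the cell. Therefore:
$$\text{if } u \text{ is in the cell of } p \text{ and } \tau(u',p)=\tau(u,p), \text{ then the spoke of } (u',p) \text{ is in that cell.} \tag{3}$$

For each ordered pair $(p,q)$ of candidates, group the oriented edges $uv$ of $G'$ by the value of $(\tau(u,p),\tau(v,q))$. Select one edge from each group. Call the selected edges and their ends *standard*. By Lemma 7.1 there are $d^{O(1)}$ standard vertices, and they do not depend on $\mathcal S$. By (3), any two adjacent cells are joined by a standard edge.

### 7.2 A separator with a short description

Run a breadth-first search in the adjacency graph of the cells. Let $L_i\subseteq\mathcal S'$ be the family of members whose cells are at level $i$. It is empty if there is no such level.

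The next observation is known from the editing of nearest-neighbor classifiers [24].

**Lemma 7.2.** *If $L_{i-1}$ and $L_i$ are nonempty, then the cell containing a vertex $v$ has level less than $i$ if and only if $v$ is closer to $\bigcup L_{i-1}$ than to $\bigcup L_i$.*

*Proof.* Suppose the cell of $v$ has level less than $i$. A shortest path from $v$ to $\bigcup L_i$ contains a vertex $u$ whose cell has level $i-1$. This vertex is strictly closer to $\bigcup L_{i-1}$ than to $\bigcup L_i$, and hence so is $v$. If the cell of $v$ has level at least $i$, the symmetric argument applies. ∎

Choose a nonempty level $i_0$ such that neither the union of the cells at lower levels nor the union of those at higher levels is large. Put $w=\lceil\sqrt m\,\rceil$. By averaging, there are integers $a\in(i_0-w,i_0]$ and $b\in[i_0,i_0+w)$ with
$$|L_{a-1}|+|L_a|\le2\sqrt m,\qquad |L_b|+|L_{b+1}|\le2\sqrt m.$$

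Let $I$ be the union of the cells at levels less than $a$, and let $J$ be the union of those at levels greater than $b$. Neither is large. Taking the distance to the empty set to be infinite, Lemma 7.2 gives
$$\begin{aligned}
I&=\{v\in V(G'):\operatorname{dist}(v,\textstyle\bigcup L_{a-1})<\operatorname{dist}(v,\bigcup L_a)\},\\
J&=\{v\in V(G'):\operatorname{dist}(v,\textstyle\bigcup L_{b+1})<\operatorname{dist}(v,\bigcup L_b)\}.
\end{aligned}\tag{4}$$

Next we build a spanning tree $F$ of $G'$. In the cell of each $p\in\mathcal S'$, take a spanning tree of $p$ together with the spokes of all vertices of the cell. Join each cell to its parent in the breadth-first search by a standard edge. Root $F$ at a vertex of the member of $L_0$.

Lemma 6.3 gives at most $\kappa$ root paths of $F$ whose deletion leaves no large component. Each of them visits at most one cell per level. Its portion in the cell of $p$ is contained in the union of $p$ and at most two spokes. Each of these spokes starts at a standard vertex or at the deepest vertex of the root path.

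Consequently, there is a set $\mathcal P$ of $O(\sqrt m)$ pairs $(u,p)$ with the following properties.

- In each pair, $p\in\mathcal S'$ and $u$ lies in the cell of $p$.
- In all but at most $\kappa$ pairs, $u$ is standard.
- The sets $p$ and the spokes of these pairs cover the portions of the root paths at levels $a,\dots,b$.

Let $\Delta$ be the union of $A$, these sets $p$, and these spokes. Delete from $G$ the vertices of $\Delta$, and every edge with exactly one end in $I$ or exactly one end in $J$. Let $\mathcal Q(I,J,\mathcal P)$ be the partition into the remaining components and the singletons of $\Delta$.

This partition is balanced. A component inside $I$, inside $J$, or outside $G'$ is not large. Every other component avoids all the root paths, so it is not large either. Singletons are not large because $|Y|\ge2$.

### 7.3 The enumeration

*Proof of Lemma 3.3.* Besides listing the first partition, the algorithm tries all *descriptions*. A description consists of:

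- four families of at most $2\sqrt m$ candidates each, which define $I$ and $J$ through (4);
- $O(\sqrt m)$ pairs $(u,p)$, where $u$ is standard and $p$ is a candidate;
- at most $\kappa$ pairs $(\tau_j,p_j)$, where $\tau_j$ is the trace of a ball and $p_j$ is a candidate.

By Lemma 7.1, there are $d^{O(\sqrt m)}$ descriptions.

For each description, search through the at most $n^\kappa$ tuples $(u_j)$ with $\tau(u_j,p_j)=\tau_j$ for all $j$. Each tuple, together with the standard pairs, gives a set $\mathcal P'$ of pairs. Output $\mathcal Q(I,J,\mathcal P')$ for the first tuple that makes this partition balanced. If there is no such tuple, output nothing. Thus $n$ affects the running time only polynomially, and does not affect the bound on the length of the list.

Now consider the description of the separator from Section 7.2. Some tuple makes its partition balanced, so the algorithm outputs a partition for it, possibly with a different tuple. By (3), the spoke of every pair $(u,p)\in\mathcal P'$ still lies in the cell of $p$.

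Add to $\mathcal B$ the members of $L_{a-1}\cup L_a\cup L_b\cup L_{b+1}$ and the candidates occurring in $\mathcal P'$. Then $|\mathcal B|=O(\sqrt m)$, and no member of $\mathcal S\setminus\mathcal B$ meets $\Delta$.

An edge of $G'$ that leaves $I$ joins cells at levels $a-1$ and $a$. An edge of $G'$ that leaves $J$ joins cells at levels $b$ and $b+1$. Neither kind has an end in a member of $\mathcal S\setminus\mathcal B$. Hence every component of $G[\bigcup(\mathcal S\setminus\mathcal B)]$ lies in one part of the output partition, and is monochromatic in the resulting coloring. ∎
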